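\documentclass[aps,amsmath,amssymb]{revtex4}
\usepackage{hyperref}

\begin{document}

\title{Critical behaviour and mass gap in the holonomy corrected collapse\\ of a tachyon field with a barotropic fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the homogeneous collapse of a tachyon field and a barotropic fluid under the holonomy correction of loop quantum cosmology, and determine the threshold mass $M_\star$ below which the cloud bounces without being trapped. For dust, $M_\star$ is a Planckian constant $M_{\rm gap}$. For the potential $V_0\phi^{-2}$ we classify all classical orbits and identify a critical set of initial data. At a distance $\epsilon$ from it, for barotropic parameter $\gamma<1$ and apart from stated exceptions, we prove the uniform two-sided law $M_{\rm gap}/M_\star\asymp|\epsilon|^{\beta}+(\rho_0/\rho_{\rm crit})^{\theta}$, where $\rho_0$ is the initial density. The exponents are exact: $\beta=1-(1+9\kappa^2V_0^2/4)^{-1/2}$ on the tachyon dominated branch, with $\kappa=8\pi G$, and $\beta=1$ on the fluid dominated branch. Clouds of arbitrarily large mass $M_0$ therefore bounce without a horizon, in a window of data whose width scales as $(M_{\rm gap}/M_0)^{1/\beta}$. Such windows also exist for a general class of potentials. Away from the critical set we obtain the leading behaviour of $M_\star$ for every $\gamma$. Finally, the boundary of a pure tachyon cloud is trapped at most twice, a bound that is attained, whereas with a fluid it can be trapped arbitrarily many times.
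\end{abstract}

\maketitle

\section{Introduction}

In loop quantum cosmology, holonomy corrections bound the energy density and turn the singularity of a contracting flat universe into a bounce \cite{APS,Singh}. For a collapsing cloud one must also ask whether trapped surfaces appear before the bounce. For homogeneous dust they appear precisely when the mass exceeds a value $M_{\rm gap}$ of the order of the Planck mass \cite{KSW,LMYZ}. A similar critical mass has recently been found for an asymmetric bounce \cite{GLR}. Thresholds are also known for a massless scalar field \cite{BGMS,TMD}, and inhomogeneous stars with pressure have been evolved numerically \cite{CCFS}.

Marto, Tavakoli and Moniz \cite{MTM} considered a tachyon with an inverse square potential together with a fluid of barotropic parameter $\gamma$. They showed that the attractors of the classical collapse \cite{TMZM} become saddles; the expanding case was analysed in Refs.~\cite{AL,HZX}. On numerical grounds they reported a bounce, a tracking behaviour at $\gamma\sim1$, and at most two horizons. They also defined a threshold radius for horizon formation, but did not determine how it depends on the initial data.

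That dependence turns out to be a critical phenomenon. Near the threshold of classical collapse the black hole mass follows a power law \cite{Choptuik}, whose exponent is set by the unstable mode of a self-similar solution \cite{KHA}. Scaling arguments \cite{BO} and simulations \cite{Husain,ZK} indicate that quantum corrections cut this law off at a mass gap, although simulations with polymerized matter find no gap \cite{BGLLP}. It is also known that special homogeneous scalar field clouds avoid trapping by losing their mass \cite{Giambo}, and inverse triad effects on such a solution were studied in Ref.~\cite{GJS}. To our knowledge, the joint dependence of the threshold on the distance from criticality and on the quantum scale has not been derived in holonomy corrected collapse.

We derive it here for the model of Ref.~\cite{MTM}. The main result, Theorem 3, is a uniform two-sided estimate with exact exponents, together with an asymptotic formula in the scaling regime. It shows that the threshold mass is unbounded, in contrast with the dust case. We also show that the limit of two horizons does not hold in general. The arguments are analytic and rest on variables in which the tachyon equation is linear apart from a source.

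Section \ref{sec:eq} sets up the collapse and the threshold mass. Section \ref{sec:phase} gives the global phase space analysis. Section \ref{sec:end} treats generic and near-critical end states, the number of horizons and the exterior. Section \ref{sec:concl} discusses the results and their limits.

\section{Gravitational collapse: Bounce and threshold mass}
\label{sec:eq}

The cloud is the region $r\le r_b$ of a flat FLRW space-time, with boundary radius $R=r_ba(t)$. With $\kappa=8\pi G$, $H=\dot a/a$ and $z=\rho/\rho_{\rm crit}$, the effective equations are \cite{APS,MTM}
\begin{equation}
H^2=\frac\kappa3\rho(1-z),\qquad \dot H=-\frac\kappa2(\rho+p)(1-2z).
\label{fried}
\end{equation}
The density is $\rho=\rho_\phi+\rho_\gamma$. Writing $x=\dot\phi$, we have $\rho_\phi=V/\sqrt{1-x^2}$, $p_\phi=-(1-x^2)\rho_\phi$ and $p_\gamma=(\gamma-1)\rho_\gamma$, with $0<\gamma\le2$. The two components exchange no energy, so
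\begin{equation}
\dot x=-(1-x^2)\left(3Hx+\frac{V_{,\phi}}{V}\right),\qquad \dot\rho_\gamma=-3\gamma H\rho_\gamma .
\label{matter}
\end{equation}
A potential is \emph{admissible} if it is smooth, has $V_{,\phi}<0$, and maps an interval $(\phi_-,\infty)$, $\phi_-\ge-\infty$, onto $(0,\infty)$. Inverse powers and exponentials are examples. Initial values carry the subscript $0$. We assume $H_0<0$, $\rho_{\phi0}>0$, $\rho_{\gamma0}\ge0$ and $z_0<1/4$.

We first check that the bounce always occurs. The bounds on $H$ and $\dot H$ used below are those of Ref.~\cite{Singh}.

\paragraph*{Lemma 1--}
\emph{For an admissible potential, every solution exists for all $t$. The Hubble rate has exactly one zero, where $z=1$ and $H$ changes from negative to positive. The FLRW geometry has bounded curvature and is causally geodesically complete.}

\paragraph*{Proof--}
The first of Eqs.~(\ref{fried}) is preserved by the other equations. Hence $\rho\le\rho_{\rm crit}$, and $H$ and $\dot H$ are bounded. On a bounded time interval $\phi$ stays in a compact part of its domain, because $V\le\rho_{\rm crit}$ and $|x|<1$. Also $1-x^2\ge V^2/\rho_{\rm crit}^2$. The solution is therefore global.

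Suppose that $H<0$ for all $t\ge0$, so that $\rho$ increases to a limit $\rho_\infty$. Then $\int^\infty(\rho+p)\,dt<\infty$. This follows from $\dot\rho=3|H|(\rho+p)$ if $\rho_\infty<\rho_{\rm crit}$, and from the equation for $\dot H$ otherwise. Since $\rho+p=x^2\rho_\phi+\gamma\rho_\gamma$ and neither density decreases, we must have $\rho_\gamma=0$ and $\int^\infty x^2dt<\infty$. Choose $t_n\to\infty$ with $x(t_n)\to0$. The states $(\phi,x,H)(t_n)$ converge, and by continuous dependence the solution through their limit has $x\equiv0$. This is impossible, because $\dot x=-V_{,\phi}/V>0$ at $x=0$.

Near any zero of $H$ we have $z>1/2$, so $\dot H>0$ except possibly at an isolated zero of $x$. Every zero of $H$ is thus an upward crossing, and there is only one. Consequently $a\ge a_{\min}>0$. The affine lengths $\int a\,dt$ and $\int(1+{\rm const}/a^2)^{-1/2}dt$ of null and timelike geodesics then diverge in both directions. $\square$

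\medskip

Let $M=4\pi\rho R^3/3$ and $L=(3/\kappa\rho_{\rm crit})^{1/2}$. The Friedmann equation can be written as
\begin{equation}
|\dot R|^3=\frac{M}{M_{\rm gap}}\Psi(z),\qquad
\Psi(z)=\frac{16}{3\sqrt3}z^{1/2}(1-z)^{3/2},\qquad
M_{\rm gap}=\frac{8L}{3\sqrt3\,G}.
\label{speed}
\end{equation}
The function $\Psi$ has its maximum at $\Psi(1/4)=1$, and $M_{\rm gap}$ is the dust mass gap of Ref.~\cite{LMYZ}. Some symmetry sphere of the cloud is trapped exactly when $H<0$ and $\dot R^2>1$. We call a collapse \emph{horizon-free} if $\dot R^2<1$ up to the bounce.

The ratio $m=M/M_0$ does not depend on $r_b$. Hence a collapse is horizon-free if and only if $M_0<M_\star$, where
\begin{equation}
D:=\frac{M_{\rm gap}}{M_\star}=\max\ m\,\Psi(z),
\label{Ddef}
\end{equation}
the maximum being taken between $t=0$ and the bounce. The threshold radius $r_\star$ of Ref.~\cite{MTM} is given by $M_\star=4\pi\rho_0(a_0r_\star)^3/3$. For dust, $D=1$.

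Two further identities will be needed. With $N=3\ln(a_0/a)$ and $\bar\gamma=(\rho+p)/\rho$,
\begin{equation}
\frac{d\ln m}{dN}=\bar\gamma-1,\qquad
\frac{d\ln\dot R^2}{dN}=\bar\gamma\,\frac{1-2z}{1-z}-\frac23 .
\label{rates}
\end{equation}
In particular, $m$ does not increase when $\gamma\le1$.

\section{Holonomy effects and global phase space analysis}
\label{sec:phase}

During the collapse we use the variables
\begin{equation}
q=-\frac{x}{(1-x^2)^{1/4}},\qquad \Omega=\frac{\rho_\phi}{\rho},\qquad
d\tau=\Big(1-\frac{x^2}2\Big)dN,
\end{equation}
and the functions
\begin{equation}
\ell=-\frac{V_{,\phi}}{\sqrt{3\kappa}\,V^{3/2}},\qquad
h(q)=\frac{q^2}{\sqrt{q^4+4}}=\frac{x^2}{2-x^2},\qquad
g(q)=(2-\gamma)h-\gamma .
\end{equation}
Positive $q$ means that the tachyon is climbing its potential. We have $dq/dx=-(1-x^2/2)(1-x^2)^{-5/4}$, $\dot N=\sqrt{3\kappa\rho(1-z)}$ and $V^{1/2}(1-x^2)^{-1/4}=\rho_\phi^{1/2}$. With a prime for $d/d\tau$, Eqs.~(\ref{matter}) then become
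\begin{align}
q'&=q-\ell S,\qquad S=\sqrt{\Omega/(1-z)},\label{dq}\\
\Omega'&=\Omega(1-\Omega)\,g(q),\label{dO}\\
z'&=z\left[2h\Omega+\gamma(1+h)(1-\Omega)\right].\label{dz}
\end{align}
Put $\sigma=1-\Omega_0$ and $z_\gamma=\rho_\gamma/\rho_{\rm crit}$, and split $m$ into $m_\phi=\Omega m$ and $m_\gamma=(1-\Omega)m$. Then
\begin{gather}
N'=1+h,\qquad (\ln m_\phi)'=h-1,\qquad m=\frac{z}{z_0}e^{-N},\label{mphi}\\
m_\gamma=\sigma e^{(\gamma-1)N}=\sigma^{1/\gamma}z_0^{1/\gamma-1}z_\gamma^{1-1/\gamma}.\label{mgam}
\end{gather}

Unless stated otherwise we now take $V=V_0\phi^{-2}$ with $\phi>0$. Then $\ell=2/\sqrt{3\kappa V_0}$ is constant and Eqs.~(\ref{dq})--(\ref{dz}) are closed. The invariant plane $z=0$ carries the \emph{classical} orbits. On the line $\Omega=1$ of this plane, $q-\ell=(q_0-\ell)e^\tau$, which is a form of the first integral found by Chimento \cite{Chimento}. Define
\begin{equation}
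h_1=h(\ell)=\Big(1+\frac94\kappa^2V_0^2\Big)^{-1/2},\qquad
\gamma_1=\frac{2h_1}{1+h_1}<1 .
\end{equation}

Table \ref{tab} lists the fixed points at finite $q$. They are known \cite{AL,HZX,MTM}, and we keep the labels of Ref.~\cite{MTM}. The point $P_5$ exists for $\gamma<\gamma_1$ and has $q_5^2=\gamma/\sqrt{1-\gamma}$ and $\Omega_5=q_5^2/\ell^2$. Its eigenvalues follow from the identity $q\,dh/dq=2h(1-h^2)$.

\begin{table}[h]
\begin{tabular}{cccll}
\hline\hline
Point & $(q,\Omega)$ & $\bar\gamma$ & Eigenvalues $\zeta$ & Type\\
\hline
$P_3$ & $(\ell,1)$ & $\gamma_1$ & $1,\ -(1+h_1)(\gamma_1-\gamma)$ & Saddle for $\gamma<\gamma_1$\\
$P_4$ & $(0,0)$ & $\gamma$ & $1,\ -\gamma/2$ & Saddle\\
$P_5$ & $(q_5,\Omega_5)$ & $\gamma$ & $\zeta^2-\zeta+4\gamma(1-\gamma)(1-\Omega_5)/(2-\gamma)^2=0$\quad & Repeller\\
\hline\hline
\end{tabular}
\caption{Fixed points in the plane $z=0$. At $P_4$ the smooth coordinates are $(q,\sqrt\Omega)$.}
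\label{tab}
\end{table}

The next lemma shows that once $|q|$ is large, the tachyon mass is frozen up to the bounce.

\paragraph*{Lemma 2--}
\emph{There are constants $Q$ and $C$, depending only on $\ell$ and $\gamma$, with the following property. If $q_1:=|q(\tau_1)|\ge Q$ and $z(\tau_1)\le1/2$, then}
\begin{equation}
e^{-C/q_1^4}\le \frac{m_\phi(\tau)}{m_\phi(\tau_1)}\le1
\end{equation}
\emph{from $\tau_1$ until the bounce, or for all $\tau\ge\tau_1$ on a classical orbit.}

\paragraph*{Proof--}
Let $c=\min\{\gamma,2h(1)\}<1$ and $Q=2+6\ell/c$. While $z\le1/2$ we have $\ell S\le\sqrt2\,\ell\le Q/2$, so $|q|\ge q_1e^{(\tau-\tau_1)/2}$. Since $1-h\le2/q^4$, this stage contributes at most $q_1^{-4}$ to $\int(1-h)\,d\tau$.

Afterwards, $(\ln z)'\ge c$ as long as $|q|\ge1$. This second stage lasts at most $(\ln2)/c$, and during it $|q|$ can fall by no more than
\[
\ell\int S\,d\tau\le\frac\ell c\int_{1/2}^1\frac{dz}{z\sqrt{1-z}}\le\frac{3\ell}c .
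\]
Thus $|q|\ge1+q_1/2$ up to the bounce, and the second stage also contributes $O(q_1^{-4})$. Equation (\ref{mphi}) gives the claim. $\square$

\medskip

The \emph{critical set} $K$ consists of the data $(q_0,\Omega_0)\in\mathbb R\times(0,1]$ whose classical orbit has bounded $q$ for $\tau\ge0$. On every classical orbit we define the residual tachyon mass fraction $\mu=\lim_{\tau\to\infty}m_\phi$.

\paragraph*{Theorem 1--}
\emph{The set $K$ meets every line $\Omega_0={\rm const}$, and it meets $\Omega_0=1$ only at $P_3$. Its part with $\Omega_0<1$ consists of the stable manifold of $P_4$ and, if $\gamma<\gamma_1$, of $P_5$ and the stable manifold of $P_3$. Outside $K$ we have $|q|\to\infty$. The function $\mu$ is continuous and vanishes exactly on $K$.}

\paragraph*{Proof--}
The line $\Omega=1$ was solved above, so let $0<\Omega<1$. By Eq.~(\ref{dq}), an orbit that reaches $q\le0$ has $q\to-\infty$, and one that reaches $q\ge\ell$ has $q\to+\infty$. These two sets of data are open and disjoint, and both meet each line $\Omega_0={\rm const}$. By connectedness, $K$ meets that line too.

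An orbit in $K$ stays in the strip $0<q<\ell$ and satisfies
\[
q(\tau)=\ell\int_0^\infty e^{-s}\sqrt{\Omega(\tau+s)}\,ds .
\]
So if $\Omega$ converges, the orbit converges to a fixed point. For $\gamma\ge\gamma_1$ we have $g<0$ in the strip, so $\Omega$ decreases and the limit is $P_4$. For $\gamma<\gamma_1$ consider
\begin{equation}
E=\int_{q_5}^qg(s)\,ds+\int_{\Omega_5}^\Omega\frac{\ell\sqrt s-q_5}{s(1-s)}\,ds,
\qquad E'=g(q)(q-q_5)\ge0 .
\end{equation}
In the closed strip, $E$ is positive except at $P_5$, and it diverges exactly as $\Omega\to0$ or $\Omega\to1$. If $E\to\infty$, the orbit therefore tends to $P_4$ or $P_3$. If $E$ is bounded, LaSalle's invariance principle \cite{Khalil} shows that the orbit tends to the largest invariant subset of $\{q=q_5\}$, which is $P_5$. Since $E$ does not decrease, $E\equiv0$ and the orbit is $P_5$ itself.

On $K$ we have $h\le h_1<1$, so $\mu=0$. Outside $K$, Lemma 2 shows that $m_\phi$ converges locally uniformly to a positive limit. Finally, $\mu\ge0$ is an infimum of continuous functions, so it is continuous at its zeros as well. $\square$

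\section{Semiclassical end state and critical behaviour}
\label{sec:end}

We now restore the holonomy term and consider clouds that start far below the critical density. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. The constants do not depend on $z_0$, on $\tau$, or on the parameter $\epsilon$ introduced below. The notation $A\sim B$ means $A/B\to1$.

\subsection{Generic solutions: Tachyon versus fluid dominance}

\paragraph*{Theorem 2--}
\emph{Fix $(q_0,\Omega_0)\notin K$ and let $z_0\to0$. If $\sigma=0$, then $D\to\mu$. If $\sigma>0$, then $D$ and the density ratio at the bounce obey}
\begin{equation}
\begin{array}{lll}
\gamma<1:\quad & D\to\mu, & \rho_\phi/\rho_\gamma\sim\mu^\gamma\sigma^{-1}z_0^{\gamma-1},\\[2pt]
\gamma=1: & D\to\mu+\sigma, & \rho_\phi/\rho_\gamma\to\mu/\sigma,\\[2pt]
\gamma>1: & D\sim c_\gamma\sigma^{1/\gamma}z_0^{1/\gamma-1},\qquad & \rho_\phi/\rho_\gamma\sim\mu\,\sigma^{-1/\gamma}z_0^{1-1/\gamma}.
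\end{array}
\end{equation}
\emph{Here $c_\gamma$ is the maximum of $z^{1-1/\gamma}\Psi(z)$, attained at $z=(3\gamma-2)/(6\gamma-2)$.}

\paragraph*{Proof--}
On any fixed interval $[0,\tau_1]$ the orbit converges to the classical one, and $\Psi(z)\to0$. By Lemma 2, for large $\tau_1$ the value of $m_\phi$ stays arbitrarily close to $\mu$ from $\tau_1$ until the bounce.

Suppose $\gamma\le1$ or $\sigma=0$. Then $m$ does not increase, so $\limsup D$ is at most the classical value of $m(\tau_1)$. As $\tau_1\to\infty$ this tends to $\mu$, or to $\mu+\sigma$ when $\gamma=1$. Evaluating Eq.~(\ref{Ddef}) at $z=1/4$ gives the matching lower bound. For $\gamma<1$, the value of $N$ at the bounce diverges, so there $m_\gamma\to0$ and $e^N\sim1/(\mu z_0)$. The ratio $\rho_\phi/\rho_\gamma=m_\phi/m_\gamma$ follows from Eq.~(\ref{mgam}), as it does for $\gamma=1$.

Suppose $\gamma>1$ and $\sigma>0$. From $z_\gamma=\sigma z_0e^{\gamma N}\le1$ and $m_\phi\le1$ we get $z-z_\gamma\le z_0e^N\le\sigma^{-1/\gamma}z_0^{1-1/\gamma}$. So $z-z_\gamma\to0$ uniformly, and both claims follow from Eq.~(\ref{mgam}). $\square$

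\medskip

This proves the change of dominance at $\gamma=1$ seen in Ref.~\cite{MTM}, and gives its rates. The behaviour at $\gamma=1$ is not tracking in the sense of an attracting density ratio. Indeed, $\mu$ vanishes on $K$ and tends to $1-\sigma$ as $|q_0|\to\infty$. As $q_0$ varies, the limit $\mu/\sigma$ therefore takes every value in $(0,\sigma^{-1}-1)$.

\subsection{Critical solutions: Scaling and mass gap}

For $\gamma<1$, Theorem 2 suggests that $M_\star$ becomes large near $K$. The limit $z_0\to0$ is not uniform there, because the holonomy term competes with the instability of the critical solution.

Let $\gamma<1$. A fluid-free cloud is included by taking $\Omega_0\equiv1$ and assigning any value below $\gamma_1$ to $\gamma$, which then plays no role. Let $u\in K$ lie on the stable manifold of a saddle $P_c$, which is either $P_4$ or, when $\gamma<\gamma_1$, $P_3$. Consider a smooth family of data $(q_0,\Omega_0)(\epsilon)$ that crosses this manifold transversally at $u$ when $\epsilon=0$. The simplest example is $q_0=\ell+\epsilon$, $\Omega_0=1$. Set
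\begin{equation}
(\gamma_c,\beta)=
\begin{cases}
(\gamma_1,\ 1-h_1), & P_c=P_3,\\
(\gamma,\ 1), & P_c=P_4,
\end{cases}
\qquad\quad
\theta=\min\Big\{\frac12,\ \frac1{\gamma_c}-1\Big\}.
\end{equation}

\paragraph*{Theorem 3--}
\emph{If $P_c=P_3$, assume $\gamma_1\ne2/3$. For all sufficiently small $|\epsilon|$ and $z_0>0$,}
\begin{equation}
\frac{M_{\rm gap}}{M_\star}\ \asymp\ |\epsilon|^\beta+z_0^{\theta}.
\label{law}
\end{equation}
\emph{Moreover, there are constants $A_\pm>0$ such that}
\begin{equation}
\frac{M_{\rm gap}}{M_\star}\ \sim\ \frac{M|_{z=1/4}}{M_0}\ \sim\ A_\pm|\epsilon|^\beta
\label{amp}
\end{equation}
\emph{whenever $\epsilon\to0^\pm$ and $z_0^\theta/|\epsilon|^\beta\to0$.}

\paragraph*{Proof, step 1: Passage near the saddle--}
Let $\omega=1-\Omega$ at $P_3$ and $\omega=\sqrt\Omega$ at $P_4$. The system is smooth in $(q,\omega,z)$, and $\omega'=\omega\,b(q,\omega)$ with $b=-\nu<0$ at $P_c$. The local classical stable manifold is a smooth graph $q=q_s(\omega)$. Put $\xi=q-q_s(\omega)$. The invariance of this graph gives
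\begin{equation}
\xi'=(1+\chi)\xi+O(z),\qquad
\chi=-\omega\,\frac{dq_s}{d\omega}\,\frac{b(q,\omega)-b(q_s,\omega)}{q-q_s}=O(\omega).
\label{dxi}
\end{equation}
Let $\alpha=2h_1$ at $P_3$ and $\alpha=\gamma$ at $P_4$. Up to errors $O(|\xi|+\omega)$,
\begin{equation}
(\ln z)'=\alpha,\qquad(\ln m_\phi)'=-\beta,\qquad N'=\alpha/\gamma_c .
\label{local}
\end{equation}
Fix $\delta>0$ so small that $\omega'\le-\nu\omega/2$, $(\ln z)'\ge\alpha/2$ and $|\chi|\le1/2$ whenever $|\xi|,\omega,z\le\delta$.

On $\omega=z=0$ we have exactly $\xi'=\xi$. By continuous dependence, there is $\delta_1<\min\{\delta,1/4\}$ such that every orbit with $|\xi|=\delta$ and $\omega,z\le\delta_1$ reaches $|q|\ge Q$ within a fixed time, while $z$ is still below $1/4$. By Lemma 2, $m_\phi$ changes by only a bounded factor on such an orbit before the bounce.

The classical orbit of $u$ has $\xi=0$ and $\omega<\delta_1$ after a fixed time, and we restart $\tau$ at that time. On the preceding segment $m\asymp m_\phi\asymp1$ and $z\asymp z_0$. By transversality,
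\[
\xi(0)=k\epsilon+O(\epsilon^2+z_0),\qquad k\ne0 .
\]
Let $T$ be the first time at which $|\xi|=\delta$ or $z=\delta_1$. On $[0,T]$ the integrals of $\omega$ and $z$ are uniformly bounded, since $\omega$ decays and $z$ grows exponentially. So is the integral of $|\xi|$, because $|\xi|'\ge|\xi|/2-O(z)$. Integrating Eqs.~(\ref{dxi}) and (\ref{local}), we obtain on $[0,T]$
\begin{gather}
z\asymp z_0e^{\alpha\tau},\qquad m_\phi\asymp e^{-\beta\tau},\qquad m\asymp(z/z_0)^{1-1/\gamma_c},\label{box}\\
\xi=e^\tau I(\tau)\left[k\epsilon+O(\epsilon^2+\Delta)\right],\label{xi}
\end{gather}
where $I(\tau)=\exp\int_0^\tau\chi\asymp1$ and $\Delta=z_0+\int_0^Tze^{-\tau}d\tau$.

The hypothesis excludes $\alpha=1$. If $\alpha<1$, then $\Delta\lesssim z_0$ and $\beta>1/2$. If $\alpha>1$, then $P_c=P_3$, and $e^{\alpha T}\lesssim1/z_0$ gives $\Delta\lesssim z_0^{1/\alpha}$, where $\beta/\alpha=1/\gamma_1-1$. In both cases
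\begin{equation}
\Delta^\beta\lesssim z_0^\theta .
\label{Delta}
\end{equation}

\paragraph*{Step 2: Two-sided estimate--}
Up to time $T$, Eq.~(\ref{box}) gives
\begin{equation}
m\Psi\asymp z_0^{1/\gamma_c-1}z^{3/2-1/\gamma_c}\lesssim z_0^\theta ,
\label{early}
\end{equation}
because a power of $z$ is largest at one end of the range $z_0\le z\le1$. Also $D\ge\Psi(z_0)\gtrsim z_0^{1/2}$.

Suppose first that $z(T)=\delta_1$. Then $m(T)\asymp m(T)\Psi(\delta_1)\asymp z_0^{1/\gamma_c-1}$. Since $m$ does not increase, $D\asymp z_0^\theta$. Equation (\ref{xi}) gives $|\epsilon|\lesssim e^{-T}+\Delta$, while $e^{-\beta T}\lesssim m(T)\lesssim z_0^\theta$. Hence $|\epsilon|^\beta\lesssim z_0^\theta$, and Eq.~(\ref{law}) holds.

Suppose instead that $|\xi(T)|=\delta$. By the choice of $\delta_1$, we have $m_\phi\asymp e^{-\beta T}$ at all later times. Evaluating Eq.~(\ref{Ddef}) at $z=1/4$ gives $D\gtrsim e^{-\beta T}$. It also gives $D\gtrsim z_0^{1/\gamma_c-1}$. At $P_3$ this is because $e^{-\beta T}\asymp m(T)\gtrsim z_0^{1/\gamma_1-1}$, and at $P_4$ it follows from Eq.~(\ref{mgam}) with $z_\gamma\le1$.

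For the upper bound, note that
\[
m_\gamma z_\gamma^{1/2}=\sigma^{3/2}z_0^{1/2}e^{(3\gamma/2-1)N}\le z_0^{\min\{1/2,\,1/\gamma-1\}}\le z_0^\theta .
\]
Here we used $N\ge0$ if $\gamma\le2/3$, $z_\gamma\le1$ if $\gamma>2/3$, and finally $\gamma\le\gamma_c$. Fix $\eta>0$. Where $\rho_\gamma\ge\eta\rho_\phi$ we have $m\Psi\le C_\eta m_\gamma z_\gamma^{1/2}$, and elsewhere $m\le(1+\eta)m_\phi$. So, at all times,
\begin{equation}
m\Psi\le(1+\eta)\,m_\phi+C_\eta z_0^\theta .
\label{late}
\end{equation}
Together with Eq.~(\ref{early}), this yields $D\asymp e^{-\beta T}+z_0^\theta$. By Eq.~(\ref{xi}), $e^{-T}\lesssim|\epsilon|+\Delta$ and $|\epsilon|\lesssim e^{-T}+\Delta$. Equation (\ref{Delta}) now gives Eq.~(\ref{law}).

\paragraph*{Step 3: Amplitudes--}
Let $\epsilon\to0$ with a fixed sign and with $z_0^\theta=o(|\epsilon|^\beta)$. Then $\Delta=o(|\epsilon|)$, the second alternative of step 2 occurs, and $e^{-T}\asymp|\epsilon|$. Since $\alpha\theta\le\beta$, we have $z(T)\asymp z_0|\epsilon|^{-\alpha}\to0$. On $[0,T]$,
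\begin{equation}
\omega\lesssim e^{-\nu\tau/2},\qquad|\xi|\lesssim e^{\tau-T}.
\label{dom}
\end{equation}
On bounded intervals of $\tau$ the orbit converges to the classical orbit of $u$. On bounded intervals of $\tau-T$ it converges to the solution $\xi={\rm sgn}(k\epsilon)\,\delta e^{\tau-T}$, $\omega=z=0$.

By Eq.~(\ref{dom}) and dominated convergence, $I(T)$ has a positive limit. So does $e^{-T}/|\epsilon|$, by Eq.~(\ref{xi}). Next, since $\beta=1-h(q_s(0))$,
\[
\ln\frac{m_\phi(T)}{m_\phi(0)}+\beta T
=\int_0^T\!\big[h(q_s(\omega))-h(q_s(0))\big]d\tau
+\int_0^T\!\big[h(q_s(\omega)+\xi)-h(q_s(\omega))\big]d\tau .
\]
Both integrals converge by dominated convergence, the first in the variable $\tau$ and the second in $T-\tau$. Hence, for each fixed $s\ge0$, the ratio $m_\phi(T+s)/|\epsilon|^\beta$ has a positive limit $A_\pm(s)$. By Lemma 2, $A_\pm(s)$ decreases to some $A_\pm>0$ as $s\to\infty$. The same lemma shows that $m_\phi\sim A_\pm|\epsilon|^\beta$ at $z=1/4$.

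It remains to bound $D$ from above. The derivative of $\ln(m\Psi)$ is bounded for $z\le1/2$, so Eq.~(\ref{early}) extends to $\tau\le T+s$ with a constant depending on $s$. For later times we use Eq.~(\ref{late}). Thus $\limsup D/|\epsilon|^\beta\le(1+\eta)A_\pm(s)$. Let $s\to\infty$ and $\eta\to0$. Since $m_\phi\le m\le D$ at $z=1/4$, Eq.~(\ref{amp}) follows. $\square$

\medskip

In the excluded resonant case $\alpha=1$, step 1 gives $\Delta\lesssim z_0|\ln z_0|$. With $Z=(z_0|\ln z_0|)^{1/2}$, the same proof yields $D+Z\asymp|\epsilon|^{1/2}+Z$, and Eq.~(\ref{amp}) holds when $Z=o(|\epsilon|^{1/2})$.

For the pure tachyon family $q_0=\ell+\epsilon$ the amplitudes are explicit. Letting $z_0\to0$ first, Theorem 2 gives $A_\pm=\lim\mu/|\epsilon|^\beta$. Integrating Eq.~(\ref{mphi}) along $q=\ell+\epsilon e^\tau$, we find
\begin{equation}
\ln A_\pm=-\int_0^1\frac{h_1-h(\ell\pm y)}{y}\,dy-\int_1^\infty\frac{1-h(\ell\pm y)}{y}\,dy .
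\end{equation}

Equation (\ref{amp}) is a Choptuik law for the mass that reaches the quantum regime. Its exponent is the ratio of the decay rate of $m_\phi$ to the growth rate of the unstable mode, in the manner of Ref.~\cite{KHA}. The scaling of $M_\star$ saturates at $M_\star\asymp M_{\rm gap}z_0^{-\theta}$, which is unbounded as $z_0\to0$. The set of horizon-free clouds can now be described sharply.

\paragraph*{Corollary--}
\emph{Under the hypotheses of Theorem 3, let $M_0/M_{\rm gap}\to\infty$ with $z_0^\theta M_0/M_{\rm gap}\to0$. Up to relative errors $o(1)$ at the endpoints, the horizon-free members of the family near $u$ are those with}
\begin{equation}
-\Big(\frac{M_{\rm gap}}{A_-M_0}\Big)^{1/\beta}<\ \epsilon\ <\Big(\frac{M_{\rm gap}}{A_+M_0}\Big)^{1/\beta}.
\label{window}
\end{equation}

\paragraph*{Proof--}
The condition to be checked is $M_0D<M_{\rm gap}$. Equation (\ref{law}) decides it when $|\epsilon|^\beta M_0/M_{\rm gap}$ is smaller than a small constant or larger than a large one. In between we have $z_0^\theta=o(|\epsilon|^\beta)$, so Eq.~(\ref{amp}) applies. $\square$

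\medskip

When $\theta=1/2$, Eq.~(\ref{speed}) shows that the condition on $z_0$ just means $\dot R_0^2\to0$, that is, an initially weak gravitational field.

\subsection{Horizon formation}

The existence of massive horizon-free clouds requires neither the inverse square potential nor a limit $z_0\to0$. In the next statement $\rho_{\phi0}$ is held fixed, and $\phi_0$ is determined from $x_0$ by $V(\phi_0)=\rho_{\phi0}\sqrt{1-x_0^2}$.

\paragraph*{Theorem 4--}
\emph{Let $V$ be admissible, with $\ell^2\le\sqrt3/2$ wherever $V\ge\rho_{\phi0}/\sqrt3$. Let $\gamma\le2/3$ or $\rho_{\gamma0}=0$. For any radius and densities with $z_0<1/4$ and $\dot R_0^2<1$, there is a non-empty open interval of velocities $x_0$ for which the collapse is horizon-free.}

\paragraph*{Proof--}
Let $q_+=(2/\sqrt3)^{1/2}$, which corresponds to $x^2=2/3$. In the strip $0\le q\le q_+$ we have $V\ge\rho_{\phi0}/\sqrt3$. Hence $0<\ell S<q_+$ there as long as $z<1/4$. By Eq.~(\ref{dq}), orbits can then only leave the strip transversally.

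The values $q_0\in[0,q_+]$ whose orbits first leave through $q=0$, or through $q=q_+$, before $z=1/4$ form two disjoint, non-empty and relatively open sets. Some orbit therefore stays in the strip until $z=1/4$. On it $\bar\gamma\le2/3$ up to that time, and $\bar\gamma\le1$ afterwards. By Eq.~(\ref{rates}), $\dot R^2$ never increases before the bounce. By Lemma 1 the bounce time, and hence the maximum of $\dot R^2$, depends continuously on the data. So all nearby data are horizon-free. $\square$

\medskip

The same continuity shows that every horizon-free collapse survives the addition of a sufficiently small amount of any fluid, radiation included.

It is essential that the tachyon initially climbs. For any admissible potential, Eq.~(\ref{matter}) gives
\[
\frac{d}{dt}\big(R^3\rho_\phi x\big)=-R^3V_{,\phi}\sqrt{1-x^2}>0 .
\]
If $x_0>0$, then $m_\phi\ge\Omega_0x_0$ throughout, and so $M_\star\le M_{\rm gap}/(\Omega_0x_0)$. The numerical examples of Ref.~\cite{MTM}, which have $\phi_0>0$ and $x_0=0.5$, lie in this regime of Planckian thresholds.

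We return to $V=V_0\phi^{-2}$ and count horizons for a cloud with $\dot R_0^2<1$. A \emph{trapped epoch} is a maximal interval of the collapse on which $\dot R^2>1$. Since $\dot R=0$ at the bounce, each epoch begins and ends with a horizon crossing of the boundary. The two-horizon case of Ref.~\cite{MTM} is a single epoch.

\paragraph*{Theorem 5--}
\emph{(a) A pure tachyon cloud has at most two trapped epochs. If $\kappa V_0<2/\sqrt3$, an open set of such clouds has two. (b) If $\kappa V_0<1/\sqrt3$, then for every $n$ there is an open set of initial data and of values of $\gamma$ near $2/3$ with at least $n$ trapped epochs.}

\paragraph*{Proof of (a)--}
For $\Omega=1$, Eq.~(\ref{rates}) reads
\[
(\ln\dot R^2)'=\frac{2W}{3(1-z)},\qquad W=(2-5z)h-(1-z).
\]
At a zero of $W$ with $0<z<1$ we have $1/2<h<1$ and $z=(2h-1)/(5h-1)$. Since $z$ increases strictly, so does $h$ from one zero to the next. Using $h'=2h(1-h^2)(1-\ell S/q)$ and $z'=2hz$, we find at such a zero
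\begin{equation}
W'=\frac{6h(1-h^2)}{5h-1}\big[J(h)-{\rm sgn}(q)\,\ell B(h)\big],
\label{Wp}
\end{equation}
where
\[
J=1-\frac{(2h-1)(5h-1)}{3(1-h^2)},\qquad
B=\frac S{|q|}=\sqrt{\frac{5h-1}{6}}\ \frac{(1-h^2)^{1/4}}{h}.
\]
On $1/2<h<1$ we have $J<1$ and
\[
0<-\frac{B_{,h}}B=\frac{h}{2(1-h^2)}+\frac{5h-2}{2h(5h-1)}
<\frac h{2(1-h^2)}+1\le\frac{2(5h-1)}{3(1-h^2)}\le-J_{,h}.
\]
The next-to-last inequality is equivalent to $17h-4\ge6(1-h^2)$. It follows that $J$ and $B$ decrease strictly, and that $J/B$ decreases strictly wherever $J>0$. For either sign of $q$, therefore, once the bracket in Eq.~(\ref{Wp}) is non-positive, it is negative for all larger $h$.

Consequently, while $q$ keeps its sign, $W$ cannot become positive again after changing from positive to negative. Now $q$ changes sign at most once, since $q'<0$ at $q=0$, and $W<0$ at that moment. So $W$ changes from positive to negative at most twice. Every trapped epoch contains such a change, which proves the bound.

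If $\kappa V_0<2/\sqrt3$, then $h_1>1/2$. Take $0<q_0<\ell$ with $h(q_0)>1/2$. On the classical orbit $q$ decreases to $-\infty$ and $W=2h-1$. Thus $\dot R^2$ rises to a local maximum, falls to a local minimum, and then grows without bound. Choose $\dot R_0^2$ so that this maximum exceeds $1$, while the initial value and the minimum lie below $1$. The resulting strict inequalities at finitely many times persist for small $z_0>0$ and nearby data. They give two epochs.

\paragraph*{Proof of (b)--}
Take $\gamma=2/3$. Then $\Omega_5=\sqrt3\,\kappa V_0/2<1/2$. By Table \ref{tab}, $P_5$ is a focus with eigenvalues $1/2\pm i\varpi$, where $\varpi^2=(1-2\Omega_5)/4$. Classical data at distance $O(\eta)$ from $P_5$ can thus be chosen so that
\[
\Omega-\Omega_5=-\eta\,e^{\tau/2}\cos\varpi\tau+O(\eta^2),\qquad0\le\tau\le2n\pi/\varpi .
\]
Since $\rho_\gamma a^2$ is constant, classically $\dot R^2\propto1/(1-\Omega)$. We choose $\dot R_0^2$ so that $\dot R^2=(1-\Omega_5)/(1-\Omega)$. For small $\eta>0$, the sign of $\dot R^2-1$ at $\tau=j\pi/\varpi$ is $(-1)^{j+1}$ for $j=0,\dots,2n$. These strict inequalities persist for small $z_0>0$ and under small changes of $\gamma$ and of the data. They give at least $n$ epochs. $\square$

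\subsection{Exterior geometry}

During the collapse $R$ decreases monotonically, so $\dot R$ and $M$ are functions of $R$. The interior matches without a thin shell to a static exterior with $-g_{tt}=g^{RR}=f(R)=1-\dot R^2$ \cite{LMYZ,KLLS}. In our case, for $R$ between the bounce radius and $R_0$,
\begin{equation}
f(R)=1-\frac{2GM(R)}R+\frac{4L^2G^2M(R)^2}{R^4},\qquad\frac{dM}{dR}=-4\pi R^2p ,
\end{equation}
where $p$ is the interior pressure at the moment when the boundary has radius $R$.

The Killing horizons of this exterior are the zeros of $f$. The clouds of Theorem 5 therefore have exteriors with four, or arbitrarily many, horizons. The horizon-free clouds of Eq.~(\ref{window}) and Theorem 4 have $f>0$ throughout this range.

The formula also shows how a massive cloud escapes trapping. Its negative pressure transfers the mass $M_0-M$ to a static halo of density $-p\ge0$, and a core lighter than $M_{\rm gap}$ remains when $z=1/4$. This exterior carries no radial energy flux, so the loss of interior mass need not be radiation reaching a distant observer.

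\section{Conclusion and discussion}
\label{sec:concl}

We have determined the threshold for horizon formation in the holonomy corrected tachyon and fluid collapse of Ref.~\cite{MTM}. Away from the critical set, as the initial density tends to zero, the threshold mass tends to $M_{\rm gap}/\mu$ for $\gamma<1$ and to $M_{\rm gap}/(\mu+\sigma)$ for $\gamma=1$. For $\gamma>1$ it vanishes as $z_0^{1-1/\gamma}$. Near the critical set it obeys Eq.~(\ref{law}), which contains both a Choptuik law and its cut-off.

The dust mass gap thus bounds from below the mass of a trapped sphere, but it places no upper bound on the initial mass of a cloud that bounces untrapped. The data for such clouds form open sets of the width given in Eq.~(\ref{window}), which is extremely small for stellar masses. The horizon structure is also richer than previously reported, with up to four crossings for a pure tachyon and no finite bound once a fluid is present.

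The scaling law does not cover families through $P_5$ itself. It is not uniform as the fluid fraction tends to zero when $\gamma\ge\gamma_1$, and at $P_3$ with $\gamma_1=2/3$ it has been established only up to a logarithm. As in Ref.~\cite{MTM}, the interior is homogeneous, the two components do not interact, and the exterior is obtained by matching rather than from matter field equations. Inhomogeneous perturbations may add unstable modes to the critical solutions. Whether the windows found here survive them, or an energy exchange between the tachyon and the fluid, remains open.

\begin{thebibliography}{99}

\bibitem{APS} A. Ashtekar, T. Pawlowski and P. Singh, Phys. Rev. Lett. \textbf{96}, 141301 (2006); Phys. Rev. D \textbf{74}, 084003 (2006).

\bibitem{Singh} P. Singh, Class. Quantum Grav. \textbf{26}, 125005 (2009).

\bibitem{KSW} J. G. Kelly, R. Santacruz and E. Wilson-Ewing, Phys. Rev. D \textbf{102}, 106024 (2020); arXiv:2006.09325.

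\bibitem{LMYZ} J. Lewandowski, Y. Ma, J. Yang and C. Zhang, Phys. Rev. Lett. \textbf{130}, 101501 (2023), arXiv:2210.02253.

\bibitem{GLR} K. Giesel, H. Liu and E. Rullit, arXiv:2602.15227.

\bibitem{BGMS} M. Bojowald, R. Goswami, R. Maartens and P. Singh, Phys. Rev. Lett. \textbf{95}, 091302 (2005).

\bibitem{TMD} Y. Tavakoli, J. Marto and A. Dapor, arXiv:1303.6157.

\bibitem{CCFS} L. Cafaro, L. Cipriani, F. Fazzini and F. Soltani, arXiv:2412.17678.

\bibitem{MTM} J. Marto, Y. Tavakoli and P. Vargas Moniz, Int. J. Mod. Phys. D \textbf{24}, 1550025 (2015), arXiv:1308.4953.

\bibitem{TMZM} Y. Tavakoli, J. Marto, A. H. Ziaie and P. Vargas Moniz, Gen. Rel. Grav. \textbf{45}, 819 (2013).

\bibitem{AL} J. M. Aguirregabiria and R. Lazkoz, Phys. Rev. D \textbf{69}, 123502 (2004).

\bibitem{HZX} F. Huang, J.-Y. Zhu and K. Xiao, arXiv:1210.8224.

\bibitem{Choptuik} M. W. Choptuik, Phys. Rev. Lett. \textbf{70}, 9 (1993).

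\bibitem{KHA} T. Koike, T. Hara and S. Adachi, Phys. Rev. Lett. \textbf{74}, 5170 (1995).

\bibitem{BO} P. R. Brady and A. C. Ottewill, Phys. Rev. D \textbf{58}, 024006 (1998), arXiv:gr-qc/9804058.

\bibitem{Husain} V. Husain, Adv. Sci. Lett. \textbf{2}, 214 (2009).

\bibitem{ZK} J. Ziprick and G. Kunstatter, Phys. Rev. D \textbf{80}, 024032 (2009), arXiv:0902.3224.

\bibitem{BGLLP} F. Ben\'itez, R. Gambini, L. Lehner, S. Liebling and J. Pullin, Phys. Rev. Lett. \textbf{124}, 071301 (2020), arXiv:2002.04044.

\bibitem{Giambo} R. Giamb\`o, Class. Quantum Grav. \textbf{22}, 2295 (2005).

\bibitem{GJS} R. Goswami, P. S. Joshi and P. Singh, Phys. Rev. Lett. \textbf{96}, 031302 (2006).

\bibitem{Chimento} L. P. Chimento, Phys. Rev. D \textbf{69}, 123517 (2004), arXiv:astro-ph/0311613.

\bibitem{Khalil} H. K. Khalil, \emph{Nonlinear Systems}, 2nd edition (Prentice Hall, 1996).

\bibitem{KLLS} H. Khodabakhshi, Z.-C. Li, H. L\"u and F. Shojai, arXiv:2605.08807.

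\end{thebibliography}

\end{document}
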